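\documentclass[onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\GM}{\mathrm{GM}}
\newcommand{\JS}{\mathrm{JS}}
\newcommand{\ba}{\bm{\alpha}}
\newcommand{\bb}{\bm{\beta}}
\newcommand{\bB}{\bm{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Optimal Degrading has a Closed-Form Large-Alphabet Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How much mutual information can be lost when a channel with $q$ input letters is optimally degraded to $L$ output letters? We prove that the worst-case loss is $(1+o(1))\,(-\log(1-u)-u)$, where $u=L^{-1/(q-1)}$, as $q\to\infty$ and uniformly in $L\geq 2$. This follows from explicit upper and lower bounds that differ only by a factor polynomial in $q$ multiplying $L$. In particular, the optimal constant in the power-law $L^{-2/(q-1)}$ tends to $1/2$. We also show that the corresponding constant for the greedy-merge algorithm is of order exactly $q$.
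\end{abstract}

\section{Introduction}
A channel with a large output alphabet must often be replaced by a coarser one. This happens in the quantizer of a receiver, and after each polarization step in the construction of a polar code~\cite{TV}. The price is a drop in mutual information. Following Tal~\cite{Tal}, let $\DC(q,L)$ denote the worst-case drop when a channel with $q$ input letters is optimally degraded to at most $L$ output letters.

Kartowsky and Tal~\cite{KT} analyzed the greedy-merge algorithm and obtained $\DC(q,L)\leq\nu(q)L^{-2/(q-1)}$ for $L\geq 2q$, with $\nu(q)\approx16\pi e q^3$. The lower bound in~\cite{Tal} has the same power of $L$, with a constant of about $e/(4\pi q)$. Ordentlich and Tal~\cite{OT}, using a reduction from~\cite{BNOP}, lowered the upper bound to $64(q-1)\lfloor L^{1/(q-1)}\rfloor^{-2}$ with a different algorithm.

A closely related line of work quantizes the probability simplex under divergence. Adler, Tang and Polyanskiy bounded the average distortion for Dirichlet priors~\cite{ATP1} and for entrywise quantizers~\cite{ATP2}. Tang~\cite{Tang} bounded the number of divergence balls needed to cover the simplex, and any such cover bounds $\DC$ from above. Compton et al.~\cite[Section 6.2]{CLMQZ} recently sharpened Tang's bounds by means of ``ratio covers'' of size $2^{O(q)}$. Note that a factor $2^{O(q)}$ in $L$ amounts to an undetermined constant factor in $L^{-2/(q-1)}$. To our knowledge, neither the leading constant of $\DC$ nor the exponential growth rate of the covering number was known.

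We determine both for large $q$. Our upper and lower bounds on $\DC(q,L)$ are values of one elementary function, at arguments that differ by a factor $O(q^{7/2})$ in $L$. They give the asymptotics of $\DC(q,L)$ for all $L\geq2$, including the range in which the power-law no longer describes the loss. We then return to greedy-merge, replace $\nu(q)$ by $(4+o(1))q$, and show that linear growth in $q$ is unavoidable for this algorithm.

\section{Preliminaries}
Let $X\in\calX$ and $Y\in\calY$ be the input and output of a channel with finite alphabets, under an arbitrary input distribution. Throughout,
\[
q\triangleq|\calX|\geq2\;,\qquad d\triangleq q-1\;,
\]
logarithms are natural, $0\log0=0$ and $0^0=1$. An output letter $y$ has probability $P(y)>0$ and posterior vector $\ba(y)=(\PP\{X=x|Y=y\})_{x\in\calX}$. Any choice of these probabilities and posteriors defines a channel and an input distribution.

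Degrading to $L$ letters means choosing a variable $Z$ with at most $L$ values such that $X-Y-Z$ is a Markov chain. The loss is $\Delta I\triangleq I(X;Y)-I(X;Z)$, and
\[
\DC(q,L)\triangleq\sup_{P_{XY}}\;\min_{Z}\;\Delta I\;.
\]
Let $D(\ba\|\bb)\triangleq\sum_x\alpha_x\log(\alpha_x/\beta_x)$. If $Z$ is obtained by merging each cell $A$ of a partition of $\calY$ into one letter, then
\begin{equation}\label{eq:loss}
\Delta I=\sum_A\;\min_{\bb}\;\sum_{y\in A}P(y)\,D(\ba(y)\|\bb)\;,
\end{equation}
where $\bb$ ranges over probability vectors. Indeed, the minimum is attained at the posterior of the merged letter. Taking $\bb$ uniform shows that $\DC(q,L)\leq\log q$.

Greedy-merge repeatedly merges a pair of letters whose merger costs least, until at most $L$ letters remain. Let $\GM(q,L)$ be the supremum of its total loss over all $P_{XY}$ and all ways of breaking ties.

Our bounds are stated through the increasing bijection $\Psi:(0,1)\to(0,\infty)$ and its inverse,
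\[
\Psi(u)\triangleq-\log(1-u)-u=\frac{u^2}{2}+\frac{u^3}{3}+\cdots\;,\qquad U\triangleq\Psi^{-1}\;.
\]
The series shows that
\begin{equation}\label{eq:scaling}
\Psi(u)/u^2\ \text{is increasing and at least }1/2\;,\qquad U(\eps)/\sqrt{\eps}\ \text{is decreasing}\;.
\end{equation}
Let $a_k\triangleq k^ke^{-k}/k!$. The classical tree-function identity (see~\cite{Lambert}) states that $\sum_{k\geq0}k^k(te^{-t})^k/k!=1/(1-t)$ for $0\leq t<1$. With $t=1-U(\eps)$ it reads
\begin{equation}\label{eq:tree}
\sum_{k\geq0}a_ke^{-k\eps}=\frac{1}{U(\eps)}\;,\qquad\eps>0\;.
\end{equation}
Finally, $\omega_d\triangleq\pi^{d/2}/\Gamma(1+d/2)\leq(2\pi e/d)^{d/2}$ is the volume of the unit ball in $\mathbb{R}^d$.

\section{Main result}
Our main result bounds $\DC$ from both sides.

\begin{theorem}\label{thm:main}
For all $q\geq2$ and $L\geq1$,
\begin{equation}\label{eq:lower}
\DC(q,L)\geq\Psi\left(\Big(\frac{1}{\sqrt{eq}\,L}\Big)^{1/d}\right)\;.
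\end{equation}
If $L>(7q)^3$, then also
\begin{equation}\label{eq:upper}
\DC(q,L)\leq\Psi\left(\Big(\frac{(7q)^3}{L}\Big)^{1/d}\right)\;.
\end{equation}
\end{theorem}

Because of the $d$-th root, the polynomial factors disappear as $q$ grows.

\begin{corollary}\label{cor:limit}
We have
\[
\lim_{q\to\infty}\;\sup_{L\geq2}\;\left|\frac{\DC(q,L)}{\Psi(L^{-1/(q-1)})}-1\right|=0\;.
\]
\end{corollary}
\begin{proof}
The function $\psi(R)\triangleq\Psi(e^{-R})=\sum_{k\geq2}e^{-kR}/k$ is decreasing and log-convex, and $\psi(R)=\log(1/R)+O(1)$ as $R\to0$. Put $R=(\log L)/d$ and $\tau=3\log(7q)/d$. If $R\geq2\tau$, then by Theorem~\ref{thm:main} both $\DC(q,L)$ and $\psi(R)$ lie in $[\psi(R+\tau),\psi(R-\tau)]$. By log-convexity, the ratio of these endpoints is at most $\psi(\tau)/\psi(3\tau)$, which tends to $1$. If $R<2\tau$, then both quantities lie between $\psi(3\tau)$ and $\max\{\log q,\psi((\log2)/d)\}$, and each of these is $(1+o(1))\log q$.
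\end{proof}

For fixed $q$, which is the setting of~\cite{KT}, Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:fixedq}
\tfrac12(eq)^{-1/d}\leq\liminf_{L\to\infty}L^{2/d}\DC(q,L)\leq\limsup_{L\to\infty}L^{2/d}\DC(q,L)\leq\tfrac12(7q)^{6/d}\;.
\end{equation}
Both ends are $\frac12+O(\frac{\log q}{q})$. The next theorem shows that greedy-merge does not attain this.

\begin{theorem}\label{thm:greedy}
Every channel with $N\geq2$ output letters has a pair of letters whose merger costs at most $8(\pi q/2)^{2/d}N^{-(q+1)/d}$. Moreover, for all $L\geq1$,
\begin{equation}\label{eq:greedy}
4\cdot10^{-6}\,\min\{1,\,d\,L^{-2/d}\}\;\leq\;\GM(q,L)\;\leq\;4d\,\Big(\frac{\pi q}{2L}\Big)^{2/d}\;.
\end{equation}
The lower bound holds however ties are broken.
\end{theorem}

The factor $(\pi q/2)^{2/d}$ is at most $\pi^2$ and tends to $1$. Hence the single-merge constant of \cite[Theorem 1]{KT}, which is of order $q^2$, may be replaced by $8\pi^2$. By \eqref{eq:fixedq} and \eqref{eq:greedy}, the ratio $\GM/\DC$ is of order exactly $q$ once $L$ is large. For small $q$, the upper bound in \eqref{eq:greedy} is a better bound on $\DC$ than \eqref{eq:upper}, and we do not determine the exact constant for an individual $q$.

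The key to \eqref{eq:upper} is a single distribution on the simplex that gives substantial mass to every divergence ball of a given radius.

\begin{theorem}\label{thm:ball}
Let $0<u<1$ and $\eps=\Psi(u)$. There is a random probability vector $\bB$ with positive entries such that, for every probability vector $\ba$,
\begin{equation}\label{eq:ball}
\PP\{D(\ba\|\bB)\leq\eps\}\geq\frac{e^{-\eps}\,u^{d}}{75\,q^{3/2}}\;.
\end{equation}
\end{theorem}

This also yields the growth rate of the covering number studied in \cite{Tang,CLMQZ}. Let $M(q,\eps)$ be the least size of a set of probability vectors containing, for each $\ba$, some $\bb$ with $D(\ba\|\bb)\leq\eps$.

\begin{corollary}
For every fixed $\eps>0$, as $q\to\infty$,
\[
\log M(q,\eps)=(q-1)\log\frac{1}{U(\eps)}+O(\log q)\;.
\]
\end{corollary}
\begin{proof}
By \eqref{eq:loss}, $\DC(q,M(q,\eps))\leq\eps$. Thus \eqref{eq:lower} gives $M(q,\eps)\geq U(\eps)^{-d}/\sqrt{eq}$. For the other direction we use the net theorem of~\cite{HW,BEHW}: for any probability measure on $\mathbb{R}^q$ and $0<p\leq1/2$, some $O((q/p)\log(1/p))$ points of its support meet every closed half-space of measure at least $p$. The condition $D(\ba\|\bb)\leq\eps$ defines a half-space in the coordinates $\log\beta_x$. Apply the net theorem to the law of $(\log B_x)_{x\in\calX}$, with $p$ the right-hand side of \eqref{eq:ball}.
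\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
The lower bound comes from an explicit family of channels. The upper bound combines Theorems~\ref{thm:greedy} and~\ref{thm:ball}, whose proofs do not rely on this section.

\subsection{A family of hard channels}
As in~\cite{Tal}, the posteriors will be the types of length $n$. There, all types are equally likely. Here we weight them by Shtarkov's normalized maximum-likelihood distribution~\cite{Shtarkov}. For $y\in\calX^n$, let $\ba(y)$ be the empirical distribution of $y$, and define
\[
C_n\triangleq\sum_{y\in\calX^n}e^{-nH(\ba(y))}\;,\qquad C_0\triangleq1\;,
\]
where $H$ denotes entropy.

\begin{lemma}\label{lm:hard}
For all integers $n\geq0$, we have $C_n\leq L\,e^{n\DC(q,L)}$.
\end{lemma}
\begin{proof}
The case $n=0$ is trivial. Otherwise, let $Y=(Y_1,\ldots,Y_n)$ have law $P(y)=e^{-nH(\ba(y))}/C_n$. Let $X=Y_T$, where $T$ is uniform on $\{1,\ldots,n\}$ and independent of $Y$. The posterior of $y$ is then $\ba(y)$, and so
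\[
H(Y)=\log C_n+nH(X|Y)\;.
\]
Let $Z$ take at most $L$ values and be generated from $Y$, independently of $T$. Then
\[
H(Y)\leq\log L+\sum_{i=1}^nH(Y_i|Z)=\log L+nH(X|Z,T)\leq\log L+nH(X|Z)\;.
\]
Comparing the two displays gives $n\,\Delta I\geq\log(C_n/L)$ for every such $Z$.
\end{proof}

Rather than choose the best $n$, we sum over all $n$, using the known generating function of $C_n$ (see~\cite{Szp}).

\begin{proof}[Proof of \eqref{eq:lower}]
Grouping sequences by type gives $a_nC_n=\sum\prod_xa_{k_x}$, the sum being over non-negative integers $(k_x)_{x\in\calX}$ with total $n$. Fix any $\eps>\DC(q,L)$ and $\delta>0$. By \eqref{eq:tree} and Lemma~\ref{lm:hard},
\[
U(\eps+\delta)^{-q}=\sum_{n\geq0}a_nC_ne^{-n(\eps+\delta)}\leq L\sum_{n\geq0}a_ne^{-n\delta}=\frac{L}{U(\delta)}\;.
\]
Take $\delta=\eps/d$ and write $u=U(\eps)$. By \eqref{eq:scaling}, $U(\delta)\geq u/\sqrt d$ and $U(\eps+\delta)\leq u\sqrt{q/d}$. Hence
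\[
L\geq u^{-d}q^{-1/2}(d/q)^{d/2}\geq\frac{u^{-d}}{\sqrt{eq}}\;.
\]
That is, $\eps\geq\Psi((\sqrt{eq}\,L)^{-1/d})$. Now let $\eps$ decrease to $\DC(q,L)$.
\end{proof}

\subsection{A random quantizer}
We spend most of the $L$ letters on random centers. The few output letters that are far from all centers are passed to greedy-merge.

\begin{proof}[Proof of \eqref{eq:upper}]
Fix $P_{XY}$ and let $u=((7q)^3/L)^{1/d}<1$. We may assume $\Psi(u)<\log q$. Put $u_1=u\sqrt{d/q}$ and $\eps_1=\Psi(u_1)$. Then $u_1^d\geq u^d/\sqrt e$ and $e^{-\eps_1}\geq1/q$, while $\eps_1\leq(d/q)\Psi(u)$ by \eqref{eq:scaling}. Let $L_2=\lceil L/100\rceil$ and $L_1=L-L_2\geq0.98L$.

Draw $L_1$ independent copies $\bB_i$ of the vector in Theorem~\ref{thm:ball}, with parameter $u_1$. Assign $y$ to the first $i$ for which $D(\ba(y)\|\bB_i)\leq\eps_1$, if there is one. Each copy succeeds with probability at least
\[
p=\frac{u^d}{75\sqrt e\,q^{5/2}}\geq\frac{343\sqrt q}{124\,L}\;.
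\]
Thus $pL_1\geq2.7\sqrt q\geq\log(8q^2)$, where the last step is $\log t\leq t/e$ at $t=8^{1/4}\sqrt q$. Each $y$ is therefore unassigned with probability at most $1/(8q^2)$. Hence we may fix centers for which the unassigned letters have total probability $\delta\leq1/(8q^2)$.

If $\delta>0$, condition $P_{XY}$ on $Y$ being unassigned, and run greedy-merge down to $L_2$ letters. Since $L_2\geq(\pi q/2)u^{-d}$, the conditional loss is at most $4du^2$, by \eqref{eq:greedy}. We now have a partition of $\calY$ into at most $L$ cells. By \eqref{eq:loss} and \eqref{eq:scaling}, its loss satisfies
\[
\Delta I\leq\eps_1+4du^2\delta\leq\frac dq\Psi(u)+\frac{u^2}{2q}\leq\Psi(u)\;.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:greedy}}
Let $\eta(p)\triangleq-p\log p$, and define the Jensen--Shannon divergence by
\[
\JS(\ba,\bb)\triangleq\sum_x\chi(\alpha_x,\beta_x)\;,\qquad\chi(a,b)\triangleq\eta\Big(\frac{a+b}2\Big)-\frac{\eta(a)+\eta(b)}2\geq0\;.
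\]
Consider two letters with probabilities $p_a,p_b$ and posteriors $\ba,\bb$. By \eqref{eq:loss}, the cost of merging them is non-decreasing in $p_a$ and in $p_b$, and it equals $2p\,\JS(\ba,\bb)$ when $p_a=p_b=p$. Therefore,
\begin{equation}\label{eq:pair}
2\min(p_a,p_b)\,\JS(\ba,\bb)\leq\Delta I\leq2\max(p_a,p_b)\,\JS(\ba,\bb)\;.
\end{equation}

\subsection{Packing spherical caps}
As in \cite{GYB,KT}, we apply a packing argument to the letters of small probability. The gain comes from packing the unit vectors $\sqrt{\ba}=(\sqrt{\alpha_x})_x$. Gross's two-point inequality~\cite{Gross} states that $\chi(a,b)\leq\frac12(\sqrt a-\sqrt b)^2$ for $a,b\geq0$. Hence, in the Euclidean norm,
\begin{equation}\label{eq:gross}
\JS(\ba,\bb)\leq\tfrac12\|\sqrt{\ba}-\sqrt{\bb}\|^2\;.
\end{equation}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:greedy}]
Each of the $\lfloor N/2\rfloor+1\geq2$ least likely letters has probability at most $2/N$. Let $\rho$ be the least value of $\|\sqrt{\ba}-\sqrt{\bb}\|$ over pairs of these letters. Since $\rho\leq\sqrt2\leq\|\sqrt{\ba}+\sqrt{\bb}\|$, the vectors $\pm\sqrt{\ba}$ form a list of more than $N$ points on the unit sphere of $\mathbb{R}^q$, with pairwise distances at least $\rho$.

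The open caps of angular radius $\arcsin(\rho/2)$ around these points are disjoint. Each projects onto a $d$-dimensional ball of radius $\rho/2$, and so has area at least $\omega_d(\rho/2)^d$. The area of the sphere, divided by $\omega_d$, is $2\sqrt\pi\,\Gamma(\frac{q+1}2)/\Gamma(\frac q2)$. This equals $\pi$ for $q=2$, and is at most $\sqrt{2\pi q}\leq\pi q/2$ for $q\geq3$. Thus $N(\rho/2)^d\leq\pi q/2$. By \eqref{eq:pair} and \eqref{eq:gross}, merging the closest pair costs at most
\[
\frac{2\rho^2}{N}\leq8(\pi q/2)^{2/d}N^{-1-2/d}\;.
\]
The upper bound in \eqref{eq:greedy} follows, since $\sum_{N>L}N^{-1-2/d}\leq\frac d2L^{-2/d}$.
\end{proof}

\subsection{A channel that misleads greedy-merge}
We place the posteriors at the vertices of $L$ cubes, in such a way that greedy-merge collapses each cube one direction at a time. Each direction is cheap, but there are about $q/2$ of them. A related direction-by-direction collapse appears in the lower bound for Ward's clustering method in~\cite{GRS}.

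\begin{proof}[Proof of the lower bound in \eqref{eq:greedy}]
Let $\calX=\{1,\ldots,q\}$, $k=\lfloor q/2\rfloor$ and
\[
s=\tfrac1{200}\min\{1,\sqrt d\,L^{-1/d}\}\;,\qquad K=\Big\{\bm v\in[-\tfrac12,\tfrac12]^q:\sum_xv_x=0\Big\}\;.
\]
Being a central section of the unit cube, $K$ has $d$-dimensional volume at least $1$~\cite{Hensley}. For $\bm v\in K$ and $\bm\sigma\in\{-1,0,1\}^k$, define
\[
\ba(\bm v,\bm\sigma)\triangleq\frac1q\Big(\one+\bm v+s\sum_{j=1}^k\sigma_j(\bm e_{2j-1}-\bm e_{2j})\Big)\;,
\]
where $\one$ is the all-ones vector and the $\bm e_x$ are the standard basis vectors. These are probability vectors with entries in $[\frac1{4q},\frac7{4q}]$. By Taylor's theorem, $\chi(a,b)=(a-b)^2/(8\xi)$ for some $\xi$ between $a$ and $b$. So any two of these vectors satisfy
\begin{equation}\label{eq:taylor}
\frac q{14}\|\ba-\bb\|^2\leq\JS(\ba,\bb)\leq\frac q2\|\ba-\bb\|^2\;.
\end{equation}
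Let $c_j(\bm v)$ be the value of $\JS$ between two vectors $\ba(\bm v,\cdot)$ that differ only in having $\sigma_j=1$ and $\sigma_j=-1$. It depends only on $v_{2j-1}$ and $v_{2j}$, and by \eqref{eq:taylor},
\begin{equation}\label{eq:cj}
\frac{4s^2}{7q}\leq c_j(\bm v)\leq\frac{4s^2}q\;.
\end{equation}
Since $\eta'$ is strictly convex, $c_j$ is strictly decreasing in $v_{2j}$. For $j\neq j'$, the difference $c_j-c_{j'}$ is thus strictly monotone along $\bm e_{2j}-\bm e_{2j'}$. It follows that $c_1(\bm v),\ldots,c_k(\bm v)$ are distinct for almost every $\bm v\in K$.

\emph{Choice of the cubes.} We pick $\bm v_1,\ldots,\bm v_L\in K$ in turn, each with distinct values $c_j$, so that
\begin{equation}\label{eq:separated}
\|\ba(\bm v_i,\bm\sigma)-\ba(\bm v_{i'},\bm\sigma')\|\geq8s/q\qquad\text{for all $i\neq i'$ and all }\bm\sigma,\bm\sigma'\;.
\end{equation}
As $\bm\sigma-\bm\sigma'$ takes $5^k\leq5^d$ values, each earlier choice excludes at most $5^d$ balls of radius $8s$. The total excluded volume is at most $(L-1)(40s\sqrt{2\pi e/d})^d<1$, so the choice is always possible. Our channel has $L2^k$ equally likely output letters, with posteriors $\ba(\bm v_i,\bm\sigma)$ for $\bm\sigma\in\{-1,1\}^k$. Merging the vertices of a face of cube $i$ gives the posterior $\ba(\bm v_i,\bm\sigma)$, with $\sigma_j=0$ in the free directions of that face.

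\emph{The run of the algorithm.} In each cube, number the directions so that $c_1<\cdots<c_k$. We claim that at all times every letter is a face of a cube, and that every cube is either a single letter or is at some \emph{stage} $j$. The latter means that the free directions of each of its letters are either $1,\ldots,j-1$ or $1,\ldots,j$, and that the first kind is present. Since the faces partition the vertices, letters of the first kind come in \emph{sibling} pairs that differ only in the sign of $\sigma_j$.

Initially every cube is at stage $1$. Assume the claim holds and more than $L$ letters remain. In a cube at stage $j$, let $w=2^{j-1}/(L2^k)$. Merging siblings costs $2wc_j$. Any other two letters of this cube have probabilities at least $w$, and have opposite signs in some direction $j'>j$. By \eqref{eq:pair} and $\chi\geq0$, merging them costs at least $2wc_{j'}>2wc_j$.

Next, take an unfinished cube with the least $w$. All current letters have probability at least this $w$. By \eqref{eq:pair}, \eqref{eq:taylor} and \eqref{eq:separated}, a merger between different cubes costs at least $2w\cdot64s^2/(14q)$. By \eqref{eq:cj}, this is strictly more than a sibling merger in the chosen cube. Hence greedy-merge merges siblings, and the claim is preserved.

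The algorithm therefore stops exactly when each cube is a single letter. Stage $j$ of cube $i$ costs $c_j(\bm v_i)/L$ in total. By \eqref{eq:cj} and $k\geq q/3$, the overall loss is at least $4s^2/21$, which gives \eqref{eq:greedy}.
\end{proof}

\section{Proof of Theorem~\ref{thm:ball}}
The vector $\bB$ will be a normalized vector of independent variables. In the subsections below we construct their density, prove a one-dimensional estimate for its tilted versions, and conclude by a change of measure. Fix $u$ and $\eps=\Psi(u)$, and let
\[
\lambda\triangleq e^{-\eps}\;,\qquad\phi(z,v)\triangleq z\log\frac zv-z+v\geq0\quad(z\geq0,\ v>0)\;.
\]

\subsection{A weight that treats all points alike}
We need a weight $m(v)$ against which $e^{-\phi(z,v)}$ has the same integral for every $z\geq0$. Such a weight is supplied by the maximally skewed $1$-stable law. The integral representation and the moment formula below are classical facts about that law (see~\cite{CMS,CC}), and Clifford and Cosma~\cite{CC} used these moments to estimate entropy. The idea is also akin to writing Shtarkov's distribution as a mixture~\cite{BRW}. We give a direct proof.

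For $|\theta|<\pi$, let
\[
h(\theta)\triangleq1-\theta\cot\theta+\log\frac{\theta}{\sin\theta}=\sum_{k\geq1}\Big(2+\frac1k\Big)\zeta(2k)\Big(\frac\theta\pi\Big)^{2k}\;,
\]
where $\zeta$ is the Riemann zeta function. Thus $h$ is even and convex, and increases from $0$ to $\infty$ on $[0,\pi)$. For $v>0$ and $z\geq0$, define
\[
m(v)\triangleq\frac1\pi\int_0^\pi e^{h(\theta)}\exp\big(-v(e^{h(\theta)}-1)\big)\dd\theta\;,\qquad\gamma(z)\triangleq\frac{\Gamma(z+1)e^z}{z^z}\;.
\]

\begin{lemma}\label{lm:m}
The function $m(v)$ is non-increasing, and $v\,m(v)$ is non-decreasing. For all $z\geq0$, we have $\gamma(z)\leq3\sqrt{z+1}$ and
\begin{equation}\label{eq:moments}
\int_0^\infty v^ze^{-v}m(v)\dd v=z^ze^{-z}\;.
\end{equation}
\end{lemma}
\begin{proof}
The first claim is clear. Substituting $s=v(e^{h(\theta)}-1)$ gives
\[
v\,m(v)=\frac1\pi\int_0^\infty\frac{e^{-s}\dd s}{h'\big(h^{-1}(\log(1+s/v))\big)}\;,
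\]
which is non-decreasing in $v$ because $h'$ is increasing.

For $z>0$, Hankel's formula states that $z^z/\Gamma(z+1)=\frac1{2\pi i}\int e^{z(s-\log s)}\dd s$, along a contour that encircles the negative real axis counterclockwise. Take $s=\theta\cot\theta+i\theta$ with $|\theta|<\pi$. On this contour $s-\log s=1-h(\theta)$, and $\mathrm{d}s/\mathrm{d}\theta$ is $i$ plus an odd function of $\theta$. Hence
\begin{equation}\label{eq:hankel}
\frac1\pi\int_0^\pi e^{-zh(\theta)}\dd\theta=\frac1{\gamma(z)}\;,
\end{equation}
which also holds for $z=0$. Integrating over $v$ first shows that the left-hand side of \eqref{eq:moments} is $\Gamma(z+1)$ times the left-hand side of \eqref{eq:hankel}. This proves \eqref{eq:moments}. Finally, $\gamma$ is increasing by \eqref{eq:hankel}, so Stirling's bound gives $\gamma(z)\leq\gamma(z+1)\leq e^{1/12}\sqrt{2\pi(z+1)}\leq3\sqrt{z+1}$.
\end{proof}

Define
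\[
f(v)\triangleq u\,e^{-(1-\lambda)v}m(v)\;,\qquad f_z(v)\triangleq e^{-\phi(z,v)}m(v)\;.
\]
By \eqref{eq:moments}, each $f_z$ is a probability density on $(0,\infty)$. So is $f$: expanding $e^{\lambda v}$ and using \eqref{eq:moments} and \eqref{eq:tree} gives $\int f=u\sum_ka_k\lambda^k=1$. Direct substitution shows that
\begin{equation}\label{eq:tilt}
\phi(z,\lambda v)=\phi(z,v)+z\eps-(1-\lambda)v\;,\qquad f(v)=u\,e^{\phi(z,\lambda v)-z\eps}f_z(v)\;.
\end{equation}
If $V$ has density $f_z$, then
\begin{equation}\label{eq:mean}
\EE\,\phi(z,V)=\EE V-z\leq1\;.
\end{equation}
Indeed, for $z>0$, differentiating \eqref{eq:moments} gives $\EE\log V=\log z$, and \eqref{eq:moments} at $z+1$ gives $\EE V=(z+1)(1+1/z)^z/e\leq z+1$. For $z=0$ we have $\phi(0,V)=V$ and $\EE V=1/e$.

\subsection{A one-dimensional estimate}
The next lemma says, roughly, that if $\phi(z,\lambda V)$ falls on both sides of a threshold, then it often falls just below that threshold.

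\begin{lemma}\label{lm:oneDim}
Let $z\geq0$ and $t\in\mathbb{R}$, let $V$ have density $f_z$, and let $g(v)=\phi(z,\lambda v)$. Put
\[
F=\PP\{g(V)\leq t\}\;,\qquad J=\EE\big[e^{g(V)-t}\,\one_{\{g(V)\leq t\}}\big]\;.
\]
Then $F(1-F)\leq\kappa(z)J$, where $\kappa(z)\triangleq3+3(\lambda^{-1}-\lambda)\sqrt{z+1}$.
\end{lemma}
\begin{proof}
If $t\leq1$, then $g\geq0$ gives $F\leq eJ$, and we are done. Assume $t>1$. The function $g$ is convex, with minimum value $0$ at $v_0=z/\lambda$. Hence $\{g\leq t\}$ is an interval with endpoints $a\leq v_0<b$, where $g(b)=t$. If $z=0$ then $a=0$. Otherwise $0<a<v_0$ and $g(a)=t$.

Let $r(v)=e^{g(v)-t}f_z(v)$, so that $J=\int_a^br$. By \eqref{eq:tilt}, $r$ is a constant multiple of $e^{-(1-\lambda)v}m(v)$, and is therefore non-increasing.

\emph{The right tail.} For $v>b$, convexity gives $g(v)-t\geq t(v-b)/(b-v_0)$. Thus
\[
\PP\{V>b\}=\int_b^\infty e^{t-g(v)}r(v)\dd v\leq\frac{(b-v_0)\,r(b)}t\leq J\;.
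\]
This settles the case $z=0$. For $z>0$, let $\mu=\min(\PP\{V<a\},\PP\{V>a\})$. Since $F\leq\PP\{V>a\}$,
\begin{equation}\label{eq:split}
F(1-F)=F\,\PP\{V>b\}+F\,\PP\{V<a\}\leq J+\mu\;.
\end{equation}
We compare both $\mu$ and $J$ with $A\triangleq af_z(a)=a\,r(a)$.

\emph{An upper bound on $\mu$.} We claim that
\begin{equation}\label{eq:mu}
z\mu\leq\gamma(z)A\qquad\text{and}\qquad(z-a)\mu\leq A\;.
\end{equation}
Suppose $a<z$. Substituting $v=as$ and using the monotonicity of $v\,m(v)$,
\[
\PP\{V<a\}\leq A\int_0^1s^{z-1}e^{a(1-s)}\dd s\;.
\]
The integral is at most $\int_0^\infty s^{z-1}e^{z(1-s)}\dd s=\gamma(z)/z$. Since $e^{1-s}\leq1/s$, it is also at most $1/(z-a)$. Now suppose $a\geq z$, so that the second inequality in \eqref{eq:mu} is trivial. Substituting $v=a+s$ and using the monotonicity of $m$,
\[
\PP\{V>a\}\leq f_z(a)\int_0^\infty(1+s/z)^ze^{-s}\dd s\leq f_z(a)\gamma(z)\leq\frac{\gamma(z)A}z\;.
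\]
This proves \eqref{eq:mu}.

\emph{A lower bound on $J$.} The function $y\mapsto g(ae^y)$ is convex. At $y=0$ its value is $t>1$ and its slope is $-\ell$, where $\ell=z-\lambda a>0$. It vanishes at $y=\log(v_0/a)$, and so $\log(v_0/a)\geq1/\ell$. For $v=ae^y\in[a,v_0]$ we have $v-a\leq vy\leq v_0y$. With $\ell'=(1-\lambda)v_0$, the monotonicity of $v\,m(v)$ then gives $v\,r(v)\geq Ae^{-\ell'y}$. Therefore
\[
J\geq A\int_0^{1/\ell}e^{-\ell'y}\dd y\geq\frac A{\ell+\ell'}\;,
\]
where we used $1-e^{-s}\geq s/(1+s)$.

Since $\ell+\ell'=\lambda(z-a)+(\lambda^{-1}-\lambda)z$, the last display and \eqref{eq:mu} yield
\[
\mu\leq\frac{(\ell+\ell')\mu}{A}\,J\leq\big(1+(\lambda^{-1}-\lambda)\gamma(z)\big)J\;.
\]
The lemma follows from \eqref{eq:split} and $\gamma(z)\leq3\sqrt{z+1}$.
\end{proof}

\subsection{A change of measure}
From now on, $\PP$ denotes the law under which $(V_x)_{x\in\calX}$ are independent with density $f$. We set
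\[
S\triangleq\sum_xV_x\;,\qquad\bB\triangleq(V_x/S)_{x\in\calX}\;.
\]
Fix a probability vector $\ba$. For real $n\geq0$, let $\PP_n$ be the law under which the $V_x$ are independent with densities $f_{n\alpha_x}$, and let $\EE_n$ be the corresponding expectation. Define
\begin{equation}\label{eq:G}
G_n\triangleq\sum_x\phi(n\alpha_x,\lambda V_x)=nD(\ba\|\bB)+\phi(n,\lambda S)\;,\qquad E_n\triangleq\{G_n\leq n\eps\}\;.
\end{equation}
Multiplying the second identity in \eqref{eq:tilt} over all $x$ gives
\begin{equation}\label{eq:change}
\PP(E_n)=u^q\,\EE_n\big[e^{G_n-n\eps}\,\one_{E_n}\big]\;.
\end{equation}
The parameter $n$ appears only in the analysis, so it may depend on $\ba$.

\begin{lemma}\label{lm:En}
There is an $n>0$ for which $\PP(E_n)\geq\lambda u^q/(48q)$.
\end{lemma}
\begin{proof}
We first find an $n$ with $\PP_n(E_n)=1/2$. The map $n\mapsto\PP_n(E_n)$ is continuous on $[0,\infty)$. Indeed, the densities are pointwise continuous in $n$, hence continuous in $L_1$ by Scheff\'e's lemma. Also, $G_n$ is continuous in $n$, and $\{G_n=n\eps\}$ is a null set, since $G_n$ is a non-constant analytic function of $(V_x)_x$. As $G_0=\lambda S>0$, we have $\PP_0(E_0)=0$.

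Now take $n=6q/(1-\lambda)$, and let $G'=\sum_x\phi(n\alpha_x,V_x)$. By \eqref{eq:mean} and Markov's inequality, $\PP_n\{G'\leq2q\}\geq1/2$. From $\phi(z,ev)\geq0$ we get $\phi(z,v)\geq z-(e-1)v$, and so $G'\geq n-2S$. Thus $G'\leq2q$ implies $S\geq2q/(1-\lambda)$, and then by \eqref{eq:tilt},
\[
G_n-n\eps=G'-(1-\lambda)S\leq0\;.
\]
Hence $\PP_n(E_n)\geq1/2$ for this $n$. By continuity, we may fix $0<n\leq6q/(1-\lambda)$ with $\PP_n(E_n)=1/2$.

The Efron--Stein inequality \cite[Theorem 3.1]{BLM} bounds the variance of a function of independent variables by the sum of the expected conditional variances in each variable, given all the others. Apply it to $\one_{E_n}$ under $\PP_n$. Given all variables except $V_x$, the conditional variance is the quantity $F(1-F)$ of Lemma~\ref{lm:oneDim}, with $z=n\alpha_x$ and $t=n\eps-\sum_{x'\neq x}\phi(n\alpha_{x'},\lambda V_{x'})$. For this $t$ we have $g(V_x)-t=G_n-n\eps$. Therefore
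\[
\frac14\leq\Big(\sum_x\kappa(n\alpha_x)\Big)\,\EE_n\big[e^{G_n-n\eps}\,\one_{E_n}\big]\;.
\]
By Cauchy--Schwarz, $\sum_x\sqrt{n\alpha_x+1}\leq\sqrt{q(n+q)}\leq q\sqrt{7/(1-\lambda)}$. Since $(1+\lambda)^2(1-\lambda)\leq32/27$,
\[
\sum_x\kappa(n\alpha_x)\leq3q+\frac{3q}\lambda\sqrt{7(1+\lambda)^2(1-\lambda)}\leq\frac{12q}\lambda\;.
\]
The result now follows from \eqref{eq:change}.
\end{proof}

Lemma~\ref{lm:En} has $u^q$ where we need $u^{q-1}$. We recover the missing factor by noting that $E_n$ restricts the scale $S$ as well as the direction $\bB$.

\begin{lemma}\label{lm:radial}
For every $n>0$, we have $\PP(E_n)\leq\big(1+\sqrt{2q/\pi}\big)\,u\cdot\PP\{D(\ba\|\bB)\leq\eps\}$.
\end{lemma}
\begin{proof}
Let $y=\log(\lambda S/n)$, so that $\phi(n,\lambda S)=n(e^y-1-y)$. By \eqref{eq:G}, on $E_n$ we have both $D(\ba\|\bB)\leq\eps$ and $e^y-1-y\leq\eps$. Now $e^y-1-y\geq e^{-|y|}-1+|y|$. The latter is increasing in $|y|$, and equals $\Psi(u)=\eps$ at $|y|=-\log(1-u)$. So on $E_n$,
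\begin{equation}\label{eq:window}
|y|\leq-\log(1-u)\leq\frac u{1-u}\;.
\end{equation}

By the definition of $m$, the density $f$ is a mixture of exponential densities, with rates $e^{h(\theta)}-\lambda>0$. Condition on the rate $\rho_x$ of each $V_x$ and on $\bB$. The conditional density of $S$ is then proportional to $s^{q-1}\exp(-s\sum_x\rho_xB_x)$. Hence the conditional density of $\log S$ is at most $q^qe^{-q}/\Gamma(q)\leq\sqrt{q/(2\pi)}$. Writing $c=\sqrt{2q/\pi}$, the conditional probability of \eqref{eq:window} is at most
\[
\min\Big\{1,\frac{cu}{1-u}\Big\}\leq u\cdot1+(1-u)\cdot\frac{cu}{1-u}=(1+c)u\;.
\]
Integrating over the event $\{D(\ba\|\bB)\leq\eps\}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
The law of $\bB$ under $\PP$ depends only on $q$ and $u$. For any $\ba$, Lemmas~\ref{lm:En} and~\ref{lm:radial} give
\[
\PP\{D(\ba\|\bB)\leq\eps\}\geq\frac{\lambda u^{q-1}}{48q\,(1+\sqrt{2q/\pi})}\;.
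\]
Since $1+\sqrt{2q/\pi}\leq1.51\sqrt q$ for $q\geq2$, this implies \eqref{eq:ball}.
\end{proof}

\end{document}
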